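\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}

\title[Integrable and Nonintegrable Neumann Values]{Defocusing NLS on the Half-Line: Integrable and Nonintegrable Neumann Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonlinear Schr\"odinger equation, Lax Pair, Initial-Boundary Value problems, Dirichlet-to-Neumann map, Wiener algebra.}

\subjclass[2020]{35Q55, 37K15, 37K40, 34B20}


\begin{document}

\begin{abstract}
The inverse scattering analysis of the Dirichlet problem for the defocusing cubic NLS equation on the half-line involves the Neumann value, which is not prescribed. Antonopoulou and Kamvissis have given sufficient conditions for this function to be integrable over infinite time. We give a necessary and sufficient one. If the Dirichlet datum $Q$ is $\mathcal{O}(t^{-\alpha})$ with $\alpha>1/2$, then the Neumann value is integrable exactly when the half derivative of $Q$ is. The data can be of any size, and no decay of $Q_t$ is assumed. Both implications fail at $\alpha=1/2$. For data that also satisfy $Q_t=\mathcal{O}(t^{-\beta})$, $\beta\le\alpha+1$, the earlier condition $\alpha>3/2$, $\beta>5/2$ is replaced by $\alpha+\beta>2$, which is optimal.
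\end{abstract}

\maketitle

\section{Introduction}

The unified transform method of Fokas \cite{F} extends inverse scattering to initial-boundary value problems. For the nonlinear Schr\"odinger equation (NLS) on the half-line it was developed by Fokas, Its and Sung \cite{FIS}. The method uses both the Dirichlet value $Q(t)=q(0,t)$ and the Neumann value $P(t)=q_x(0,t)$, although only one of them can be prescribed. On a finite time interval $P$ is characterized by a nonlinear Volterra system \cite{BFS}. For infinite time one also needs decay, and the basic question is whether $P\in L^1(0,\infty)$.

Antonopoulou and Kamvissis studied this question in \cite{AK1}, \cite{AK2}. Their main result for the defocusing equation, as stated in \cite[Theorem 2.1]{AK3}, gives $P\in L^1$ when $Q=\mathcal{O}(t^{-\alpha})$ and $Q_t=\mathcal{O}(t^{-\beta})$ with $\alpha>3/2$ and $\beta>5/2$. More recently Antonopoulou, Chatziafratis and Kamvissis \cite{ACK} showed that the solution approaches an odd solution on the whole line, if the initial datum is zero and $Q,Q_t,Q_{tt}=\mathcal{O}(t^{-\alpha})$ with $\alpha>7$. Their argument needs only $P\in L^2$.

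Here we determine when $P$ is integrable, for all Dirichlet data that decay faster than $t^{-1/2}$ by a power. The answer is the same as for the linear equation: the half derivative of $Q$ must be integrable. The rate $t^{-1/2}$ is the one left invariant by the NLS scaling, and at that rate the linear criterion is neither necessary nor sufficient.

The statement is modelled on Baxter's theorem \cite{B}, which characterizes summable recurrence coefficients of orthogonal polynomials through the Wiener algebra. The proof also borrows several ideas. We follow the Weyl function of the $x$-equation in time, as in \cite{SSR}. We control it by a variant of the entropy function of Bessonov and Denisov \cite{BD1}, who applied their entropy to NLS on the line in \cite{BD2}. The flux of this function is used in the way that Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV} use microscopic conservation laws to obtain local smoothing. Estimating the influence of the boundary at nonreal values of the spectral parameter is also a key step in \cite{ACK}. What we add are estimates, valid for all time and for large data, in which neither $P$ nor $Q_t$ is integrated up to $t=\infty$. They show that the Weyl function becomes small in the Wiener algebra.

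The results are stated in the next section. The third section introduces the Weyl function and its entropy. The fourth and fifth sections estimate them, first for early times and then for all times. In the sixth section we compare the nonlinear problem with the linear one and prove the main theorem. The seventh section contains the examples which show that the results are sharp.

\section{Defocusing NLS}

We study the problem
\begin{equation}\label{nls}
\begin{split}
&iq_t+q_{xx}-2|q|^2q=0,\qquad x>0,\quad t>0,\\
&q(x,0)=q_0(x),\qquad q(0,t)=Q(t).
\end{split}
\end{equation}
Call the data \emph{admissible} if
$$q_0\in H^2(0,\infty),\quad xq_0\in L^2(0,\infty),\quad Q\in C^2[0,\infty),\quad Q(0)=q_0(0).$$
This is the setting of \cite{AK2}, \cite{AK3}. By the theorem of Carroll and Bu \cite{CB}, admissible data give a unique global solution $q\in C^1(L^2)\cap C^0(H^2)$. In particular $P(t)=q_x(0,t)$ is continuous.

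For a piecewise $C^1$ function $f$ on $[0,\infty)$, extended by zero to $t<0$, put
\begin{equation}\label{Lambda}
\Lambda f(t)=-\frac{e^{-i\pi/4}}{\sqrt\pi}\frac{d}{dt}\int_0^t\frac{f(s)\,ds}{\sqrt{t-s}}
=-\frac{e^{-i\pi/4}}{2\sqrt\pi}\int_0^\infty\frac{f(t)-f(t-s)}{s^{3/2}}\,ds.
\end{equation}
The function $\Lambda Q$ is locally integrable. It is the Neumann value for the linear equation $iq_t+q_{xx}=0$ with Dirichlet datum $Q$ and zero initial datum.

\begin{theorem}\label{main}
Let the data be admissible, and suppose that
\begin{equation}\label{decay}
|Q(t)|\le A(1+t)^{-\alpha}\qquad\text{for some }A>0,\ \alpha>1/2.
\end{equation}
Then
$$\int_0^\infty|P(t)|\,dt<\infty\quad\Longleftrightarrow\quad\int_0^\infty|\Lambda Q(t)|\,dt<\infty.$$
When these integrals are finite, $\int_T^\infty|P-\Lambda Q|\,dt=\mathcal{O}(T^{-\sigma})$ as $T\to\infty$, where $\sigma>0$ depends only on $\alpha$.
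\end{theorem}

The exponent $1/2$ cannot be included in either implication.

\begin{theorem}\label{endpoint}
{\rm (a)} If the data are admissible and $\sqrt t\,Q(t)\to\lambda\neq0$ as $t\to\infty$, then $P\notin L^1$. This applies to $Q=(1+t)^{-1/2}$, for which $\Lambda Q\in L^1$.

{\rm (b)} There are admissible data with $Q=\mathcal{O}(t^{-1/2})$, $P\equiv0$ and $\Lambda Q\notin L^1$.
\end{theorem}

We can now give the exact range of exponents in the theorem of Antonopoulou and Kamvissis.\footnote{The restriction $\beta\le\alpha+1$ below is only a normalization. If $\beta>\alpha+1$, integration from infinity gives $Q=\mathcal{O}(t^{1-\beta})$, and $\alpha$ can be replaced by $\beta-1$.}

\begin{corollary}\label{range}
Let $\alpha>0$ and $\beta\le\alpha+1$. The Neumann value is integrable for all admissible data with $Q=\mathcal{O}(t^{-\alpha})$ and $Q_t=\mathcal{O}(t^{-\beta})$ if and only if $\alpha+\beta>2$.
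\end{corollary}

The Dirichlet-to-Neumann map is also continuous, for infinite time, on the larger class of data.

\begin{theorem}\label{cont}
Let $(q_0^n,Q^n)$ and $(q_0,Q)$ be admissible and satisfy \eqref{decay} with the same $A,\alpha$. Suppose that $\|q_0^n\|_{H^2}+\|xq_0^n\|_2$ is bounded, $q_0^n\to q_0$ in $L^2$, $Q^n\to Q$ in $H^1(0,T)$ for every $T$, and $\Lambda Q^n\to\Lambda Q$ in $L^1(0,\infty)$. Then $P^n\to P$ in $L^1(0,\infty)$.
\end{theorem}

In Sections 4--6 we assume \eqref{decay}. Decreasing $\alpha$ if necessary, we take $1/2<\alpha<1$, and we put
$$\delta=2-1/\alpha\in(0,1).$$
The letter $c$ denotes positive constants that depend only on $\alpha$, $A$ and on upper bounds for $\|q_0\|_{H^2}+\|xq_0\|_2$ and for the finite numbers $\int_0^T|P|\,dt$, $T=1,2,\dots$. The spectral parameter is $k=\xi+i\eta$. A prime denotes $\partial/\partial k$, $\Delta=\partial_\xi^2+\partial_\eta^2$, and $\iint$ is an integral with respect to $d\xi\,d\eta$.

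\section{The Weyl function and its entropy}

\subsection{The Lax pair}
Equation \eqref{nls} is the compatibility condition $U_t-V_x+[U,V]=0$ of $\psi_x=U\psi$, $\psi_t=V\psi$, where \cite{ZS}, \cite{FIS}
$$U=\begin{pmatrix}-ik&q\\ \bar q&ik\end{pmatrix},\qquad
V=\begin{pmatrix}-2ik^2-i|q|^2&2kq+iq_x\\ 2k\bar q-i\bar q_x&2ik^2+i|q|^2\end{pmatrix}.$$
Let $\Phi(t,k)$ solve $\Phi_t=V|_{x=0}\Phi$, $\Phi(0,k)=I$. It is entire in $k$ and has determinant one. Let $\mathcal T$ solve $\mathcal T_x=U\mathcal T$, $\mathcal T|_{x=0}=I$. Since $q\in C^1(L^2)$, $\mathcal T$ is $C^1$ in $t$, and compatibility gives $\mathcal T_t=V\mathcal T-\mathcal TV|_{x=0}$. So $\mathcal T\Phi$ solves both equations.

Note that $q_0\in L^1$. For $\eta\ge0$ let $\psi=e^{ikx+2ik^2t}\phi$ be the joint vector solution which at $t=0$ is the Jost solution,
\begin{equation}\label{jost}
\phi_1(x)=-\int_x^\infty e^{2ik(y-x)}q_0\phi_2\,dy,\qquad \phi_2(x)=1-\int_x^\infty\bar q_0\phi_1\,dy.
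\end{equation}
It is analytic for $\eta>0$ and continuous for $\eta\ge0$. As $x\to\infty$, $q$ and $q_x$ tend to zero uniformly on bounded time intervals. The $t$-equation then shows that $\phi\to(0,1)^T$ as $x\to\infty$, for every $t$. The $x$-equation gives $\partial_x(|\phi_2|^2-|\phi_1|^2)=-4\eta|\phi_1|^2$. Hence $(b,a)^T=\phi(0,t,k)$ satisfies
\begin{equation}\label{ab}
|a|^2-|b|^2=1+4\eta\int_0^\infty|\phi_1|^2dx\ge1.
\end{equation}
Define the Weyl function $m$, the entropy $\Theta$ and two related functions by
$$m=\frac ba,\qquad \Theta=\log(|a|^2-|b|^2),\qquad u=\frac1{1-|m|^2},\qquad \omega=|m'|^2u^2.$$
We write $m_0,\Theta_0$ for the values at $t=0$. In the upper half-plane
\begin{equation}\label{basic}
|m|<1,\qquad 1\le u\le|a|^2,\qquad \Theta\ge0,\qquad -\Delta\Theta=4\omega.
\end{equation}

The ratio $M=\phi_1/\phi_2$ has modulus less than one, and by the $x$-equation
\begin{equation}\label{xric}
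M(x)=-\int_x^\infty e^{2ik(y-x)}(q-\bar qM^2)\,dy.
\end{equation}
In particular $|m(t,k)|\le\|q(\cdot,t)\|_\infty/\eta$.

Let matrices act on numbers as M\"obius maps. Then $m=\Phi\cdot m_0$, and the denominator of this fraction is $e^{2ik^2t}a(t,k)/a(0,k)$. Since $|a(t,k)|\ge1$ and $|a(0,k)|\le e^{\|q_0\|_1}$, we obtain
\begin{equation}\label{local}
u\le c_T,\qquad |m'|\le c_T(1+|m_0'|)\qquad\text{for }t\le T,\ |k|\le T.
\end{equation}

\subsection{Time evolution}
The $t$-equation at $x=0$ reads
$$b_t=-(4ik^2+i|Q|^2)b+(2kQ+iP)a,\qquad a_t=(2k\bar Q-i\bar P)b+i|Q|^2a.$$
It gives the Riccati equation
\begin{equation}\label{ric}
m_t=-4ik^2m+2kQ+iP+R,\qquad R=-2i|Q|^2m-(2k\bar Q-i\bar P)m^2.
\end{equation}
It also gives $\partial_t(|a|^2-|b|^2)=-16\xi\eta|b|^2-8\eta\im(\bar Qb\bar a)$, that is,
\begin{equation}\label{flux}
\Theta_t=-8\eta F,\qquad F=2\xi(u-1)+u\im(\bar Qm).
\end{equation}
The Neumann value has cancelled. The second term of $F$ satisfies
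\begin{equation}\label{absorb}
u|Q||m|\le|\xi|(u-1)+2|Q|^2/|\xi|\qquad\text{if }\xi\ne0,\ |Q|\le|\xi|/2.
\end{equation}
Indeed, if $|m|\ge|Q|/|\xi|$ the left side is at most $|\xi|u|m|^2=|\xi|(u-1)$. Otherwise $|m|<1/2$ and $u<2$.

\subsection{The initial data}

\begin{lemma}\label{initial}
There is $r_0<1$ such that, for $\eta>0$,
$$|m_0|\le r_0,\quad \Theta_0\le c\min(1,\eta),\quad \int_{\mathbb R}\Theta_0\,d\xi\le c\eta,\quad \int_{\mathbb R}|m_0'|^2d\xi\le c.$$
Moreover, for $\kappa\ge1$ and $0<\eta\le4\kappa$,
\begin{equation}\label{high}
\int_{\kappa/4}^{4\kappa}|m_0'|^2d\xi\le c\,(1+\eta^{-2})\kappa^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
Iterate \eqref{jost}. The $n$th term is an integral over $x<x_1<\dots<x_n$ of $n$ factors $q_0$ or $\bar q_0$ against $e^{2iks}$, where $0\le s\le x_n$ and $s-x_n$ does not depend on $x_n$. Hence $|\phi|\le c$ and $|\phi_1(x)|\le c\int_x^\infty|q_0|$. The first two bounds now follow from \eqref{ab}, \eqref{basic} and Hardy's inequality $\|\int_x^\infty|q_0|\|_2\le2\|xq_0\|_2$.

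Next apply Plancherel's theorem in $x_n$ and Minkowski's inequality in the other variables, which contribute $\|q_0\|_1^{n-1}/(n-1)!$. This gives
$$\int_{\mathbb R}|\phi_1(x)|^2d\xi\le c\int_x^\infty|q_0|^2dy,\qquad \int_{\mathbb R}(|a'|^2+|b'|^2)\,d\xi\le c\|xq_0\|_2^2.$$
The third bound follows by \eqref{ab}, and the fourth from $m'=(b'-ma')/a$.

For \eqref{high} let $|k|\ge1/8$ and $\ell(x)=-\int_x^\infty e^{2ik(y-x)}q_0\,dy$. The range $y>x+|k|^2$ contributes at most $\|xq_0\|_2/|k|$ to $\ell$. On the remaining range we integrate by parts twice, and find $|\ell|\le c/|k|$. By \eqref{xric} the continuous function $M^*(x)=\sup_{y\ge x}|M(y)|$ satisfies $M^*\le c/|k|+\|q_0\|_1(M^*)^2$, and it vanishes at infinity. So $M^*\le c/|k|$ for large $|k|$. For bounded $|k|$ this is trivial. Thus $m_0=\ell(0)+\mathcal O(|k|^{-2})$, and two integrations by parts show that $v=m_0-q_0(0)/(2ik)$ satisfies
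$$|v|\le c|k|^{-2}\Big(1+\Big|\int_0^\infty e^{2iky}\,\partial_y^2q_0\,dy\Big|\Big).$$
Therefore $\int_{\kappa/8}^{8\kappa}|v|^2d\xi\le c\kappa^{-3}$ for all $\eta>0$. Cauchy's estimate on discs of radius $\eta/32$ gives $\int_{\kappa/4}^{4\kappa}|v'|^2d\xi\le c\eta^{-2}\kappa^{-3}$. The term $q_0(0)/(2ik)$ contributes at most $c\kappa^{-3}$.
\end{proof}

\section{Early times}

For small $k$ the inequality \eqref{absorb} becomes available only after a long time. Until then we compare $\Phi(t,k)$ with $\Phi_0(t)=\Phi(t,0)$, which lies in $SU(1,1)$. Put
$$w(t)=\|\Phi_0(t)\|^2,\qquad Z(t,\kappa)=\int_0^t(\kappa^2+\kappa|Q|)\,w\,ds.$$
The matrix $\Psi=\Phi_0^{-1}\Phi$ satisfies $\|\Psi_t\|\le2(|k|^2+|k||Q|)\,w\,\|\Psi\|$. Hence
\begin{equation}\label{Psi}
\|\Psi(t,k)-I\|\le e^{512Z(t,\kappa)}-1\qquad\text{for }k\in\mathbb C,\ |k|\le16\kappa.
\end{equation}

\begin{lemma}\label{compare}
There is $c_0>0$ such that, if $Z=Z(t,\kappa)\le c_0$, $|k|\le8\kappa$ and $\eta>0$, then
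$$c^{-1}w(t)\le u(t,k)\le c\,w(t),\qquad \omega(t,k)\le c\,(|m_0'(k)|^2+Z^2\kappa^{-2}).$$
\end{lemma}

\begin{proof}
We have $m=\Phi_0\cdot\tilde m$ with $\tilde m=\Psi\cdot m_0$. For small $c_0$, \eqref{Psi} gives $|\tilde m|\le(1+r_0)/2$, and Cauchy's estimate for $\Psi'$ gives $|\tilde m'|\le c(|m_0'|+Z/\kappa)$. Since $\Phi_0\in SU(1,1)$,
$$u=\frac{|(\Phi_0)_{21}\tilde m+(\Phi_0)_{22}|^2}{1-|\tilde m|^2},\qquad \omega=\frac{|\tilde m'|^2}{(1-|\tilde m|^2)^2},$$
and $|(\Phi_0)_{21}|\le|(\Phi_0)_{22}|\le\|\Phi_0\|\le2|(\Phi_0)_{22}|$. The lemma follows.
\end{proof}

The direct estimate of $w$ is exponential in $\int_0^t|P|$. The positivity of $\Theta$ gives much more.

\begin{lemma}\label{mean}
For all $T\ge0$ we have $\int_0^Tw\,dt\le c(1+T)$.
\end{lemma}

\begin{proof}
For $j\ge1$ put $\kappa_j=2^{-j}$, $k_j=(1+i)\kappa_j$, $u_j(t)=u(t,k_j)$ and
$$y_j=\int_0^{4^j}\kappa_j^2(u_j-1)\,dt,\qquad J_j=\int_0^{4^j}\kappa_j|Q|u_j\,dt.$$
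Integrating \eqref{flux} at $k_j$ and using $\Theta\ge0$ and Lemma \ref{initial}, we get
\begin{equation}\label{yJ}
y_j\le c\kappa_j+J_j/2.
\end{equation}
Write $m_j=m(t,k_j)$. The Schwarz--Pick lemma says that
$$\frac{1}{u_ju_l\,|1-m_j\bar m_l|^2}\ge\frac{4\kappa_j\kappa_l}{|k_j-\bar k_l|^2}.$$
Here $|1-m_j\bar m_l|\ge1/(2u_l)$, and $|k_j-\bar k_l|^2\le4\kappa_l^2$ for $l\le j$. So $\kappa_ju_j\le4\kappa_lu_l$ for $l\le j$.

On $[4^{l-1},4^l]$ we have $|Q|\le\eps_l\kappa_l$ with $\eps_l=c\,2^{-l(2\alpha-1)}$, a summable sequence. We use the last inequality on these intervals for $l>n$, and \eqref{local} on $[0,4^n]$. For $j>n$ this gives
\begin{equation}\label{Jy}
J_j\le C_n\kappa_j+4\sum_{n<l\le j}\eps_l(1+y_l),
\end{equation}
with $C_n$ independent of $j$. Fix $n$ with $\sum_{l>n}\eps_l\le1/4$. By \eqref{yJ} and \eqref{Jy}, the finite number $y^*=\max_{n<l\le j}y_l$ satisfies $y^*\le c+(1+y^*)/2$. So the $y_j$ are bounded. Now \eqref{Jy} gives $J_j\le C_n\kappa_j+c\sum_{l>n}\eps_l$ for every large $n$. Hence $J_j\to0$ and $y_j\to0$.

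As long as $t\le4^j$ and $Z(t,\kappa_j)\le c_0$, Lemma \ref{compare} gives $w\le cu_j$ on $[0,t]$, and so
$$Z(t,\kappa_j)\le c\,(\kappa_j^2t+y_j+J_j).$$
The right side is at most $c_0/2$ if $j$ is large and $t\le c_14^j$, for a small fixed $c_1$. By continuity in $t$ we conclude that $Z(c_14^j,\kappa_j)\le c_0$. Thus $\int_0^{c_14^j}w\,dt\le c_04^j$ for all large $j$.
\end{proof}

From now on $\kappa$ runs over the powers $2^j$, $j\in\mathbb Z$. Put
$$Y_\kappa=\min(1,\kappa^\delta),\qquad S_\kappa=\{\kappa/4<\xi<4\kappa,\ 0<\eta<4\kappa\}.$$
Let $T_\kappa$ be the least $t\ge0$ with $A(1+t)^{-\alpha}\le\kappa/8$. Then $T_\kappa=0$ for $\kappa\ge8A$, and
\begin{equation}\label{Tk}
\kappa^2T_\kappa+\int_{T_\kappa}^\infty|Q|^2dt\le cY_\kappa.
\end{equation}

\begin{lemma}\label{early}
For $0\le t\le T_\kappa$ and $0<\eta<4\kappa$,
$$\sup_{S_\kappa}\Theta\le cY_\kappa,\qquad \int_{\kappa/4}^{4\kappa}\Theta\,d\xi\le c\eta Y_\kappa,\qquad \iint_{S_\kappa}(\eta/\kappa)^{-3/5}\omega\le cY_\kappa.$$
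\end{lemma}

\begin{proof}
Lemma \ref{mean}, applied on dyadic intervals, gives $\int_0^T|Q|w\,dt\le c(1+T)^{1-\alpha}$. So $Z(T_\kappa,\kappa)\le c\kappa^\delta\le c_0$ for small $\kappa$. By Lemma \ref{compare} and \eqref{flux} we then have, on $S_\kappa$,
$$\Theta\le\Theta_0+c\eta\kappa^{\delta-1}\le c\eta\kappa^{\delta-1},\qquad \omega\le c(|m_0'|^2+\kappa^{2\delta-2}).$$
The first two bounds follow. The double integral is at most $c(\kappa+\kappa^{2\delta})\le c\kappa^\delta$.

For large $\kappa$ we have $t=0$, and the first two bounds are in Lemma \ref{initial}. By the same lemma the double integral is at most
$$c\kappa^{3/5}\int_0^{4\kappa}\eta^{-3/5}\min\{1,(1+\eta^{-2})\kappa^{-3}\}\,d\eta\le c,$$
as one sees by splitting at $\eta=\kappa^{-3/2}$. For the finitely many remaining $\kappa$, use \eqref{local}, \eqref{flux} and Lemma \ref{initial}.
\end{proof}

\section{Long time estimates}

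For $t\ge T_\kappa$ the inequality \eqref{absorb} holds wherever $|\xi|\ge\kappa/4$. So \eqref{flux} and \eqref{Tk} give, for $k\in S_\kappa$ and $T\ge T_\kappa$,
\begin{equation}\label{lyap}
\Theta(T,k)+8\xi\eta\int_{T_\kappa}^T(u-1)\,dt\le\Theta(T_\kappa,k)+c\,\frac\eta\kappa\,Y_\kappa.
\end{equation}
Also $|F|\le3\xi(u-1)+2|Q|^2/\xi$ there. Together with Lemma \ref{early} this yields
\begin{equation}\label{late}
\sup_{t\ge0}\sup_{S_\kappa}\Theta\le cY_\kappa,\qquad
\int_{T_\kappa}^\infty\!\int_{\kappa/4}^{4\kappa}\big(\kappa(u-1)+|F|\big)\,d\xi\,dt\le cY_\kappa,
\end{equation}
the second bound uniformly for $0<\eta<4\kappa$. We use these bounds to estimate $m'$ in the first quadrant.

\subsection{Near the real axis}

\begin{lemma}\label{real}
Let $S'_\kappa=\{\kappa/2\le\xi\le2\kappa,\ 0<\eta\le2\kappa\}$. Then
$$\sup_{t\ge0}\iint_{S_\kappa'}(\eta/\kappa)^{-3/5}|m'|^2\le cY_\kappa,$$
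$$\int_0^\infty\!\!\iint_{S_\kappa'}\Big((\eta/\kappa)^{2/5}|m'|^2+\kappa^{-2}|m|^2\Big)\,dt\le cY_\kappa\kappa^{-2}.$$
\end{lemma}

\begin{proof}
The term with $|m|^2$ is controlled by \eqref{Tk} and \eqref{late}, since $|m|^2\le\min(1,u-1)$.

Take a smooth cutoff $\chi=\chi_1(\xi/\kappa)\chi_2(\eta/\kappa)$ with values in $[0,1]$. Here $\chi_1=1$ on $[1/2,2]$ and is supported in $(1/4,4)$, while $\chi_2=1$ on $[0,2]$ and is supported in $[0,4)$. Put
$$N(t)=\iint\chi\,\eta^{-3/5}\omega.$$
By \eqref{basic} and \eqref{flux}, $\omega_t=2\Delta(\eta F)=2\eta\Delta F+4F_\eta$. Green's formula gives
$$\iint\chi\eta^{2/5}\Delta F=-\frac25\iint\chi\eta^{-3/5}F_\eta+\iint F\operatorname{div}(\eta^{2/5}\nabla\chi).$$
Hence
\begin{equation}\label{Ndot}
\frac{dN}{dt}=-8\iint\chi\eta^{2/5}\Delta F+10\iint F\operatorname{div}(\eta^{2/5}\nabla\chi).
\end{equation}
To justify this, integrate over $\eta>\eps$ first. By \eqref{local}, $\omega+|\nabla F|^2+|\Delta F|$ is bounded by a multiple of $1+|m_0'|^2$ on $S_\kappa$, locally uniformly in $t$. Lemma \ref{initial} then shows that all integrals converge absolutely and that the boundary terms are $\mathcal O(\eps^{2/5})$.

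Direct differentiation gives
$$\Delta u=4(1+|m|^2)|m'|^2u^3,\qquad \Delta(um)=8m|m'|^2u^3.$$
So $|\Delta(um)|\le\Delta u$, and for $t\ge T_\kappa$, $k\in S_\kappa$,
$$\Delta F\ge(2\xi-|Q|)\Delta u+4u_\xi\ge\kappa|m'|^2+4(u-1)_\xi.$$
Insert this in \eqref{Ndot} and integrate the last term by parts in $\xi$. Since $\chi_\eta=0$ for $\eta<2\kappa$, we have $|\operatorname{div}(\eta^{2/5}\nabla\chi)|\le c\eta^{2/5}\kappa^{-2}$. Thus
$$\frac{dN}{dt}+8\kappa\iint\chi\eta^{2/5}|m'|^2\le c\kappa^{-2}\iint_{S_\kappa}\eta^{2/5}\big(\kappa(u-1)+|F|\big).$$
By \eqref{late} the integral of the right side over $t\ge T_\kappa$ is at most $c\kappa^{-3/5}Y_\kappa$. By Lemma \ref{early}, $N\le c\kappa^{-3/5}Y_\kappa$ for $t\le T_\kappa$. As $|m'|^2\le\omega$, this proves the first bound, and the part of the second with $t\ge T_\kappa$. The part with $t\le T_\kappa$ follows from the first bound and $T_\kappa\le c\kappa^{-2}$.
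\end{proof}

\subsection{Near the imaginary axis}
The dissipative term in \eqref{flux} vanishes at $\xi=0$. We therefore estimate $m$ on both sides of this axis.

\begin{lemma}\label{imag}
If $\kappa\le|k|<2\kappa$ and $\pi/3\le\arg k\le\pi/2$, then
$$\sup_{t\ge0}\kappa^2|m'|^2\le cY_\kappa,\qquad \int_0^\infty(|m|^2+\kappa^2|m'|^2)\,dt\le cY_\kappa\kappa^{-2}.$$
\end{lemma}

\begin{proof}
The function $\Theta$ is nonnegative and superharmonic. Map the upper half-plane onto the unit disc, sending $(1+i)\kappa$ to the origin, and apply the mean value inequality on a concentric disc of fixed radius close to one. With \eqref{late} this gives
\begin{equation}\label{harnack}
\kappa^{-2}\iint_{\{|k|\le3\kappa,\ \eta\ge\kappa/2\}}\Theta\le c\,\Theta(t,(1+i)\kappa)\le cY_\kappa.
\end{equation}
Let $B$ be the disc of radius $\kappa/8$ about $k$, and $B'$ the concentric disc of half that radius. Test $-\Delta\Theta=4\omega$ against a cutoff supported in $B$ and equal to one on $B'$. Since $|m'|^2$ is subharmonic, we get the first bound:
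$$\kappa^2|m'(t,k)|^2\le c\iint_{B'}\omega\le c\kappa^{-2}\iint_B\Theta\le cY_\kappa.$$

Put $G_T(k)=\int_0^T|m|^2dt$. We claim that, uniformly in $T$,
\begin{equation}\label{G}
G_T(k)\le c|k|^{-2}\min(1,|k|^\delta)\qquad\text{for }\pi/4\le\arg k\le2\pi/3.
\end{equation}
For $\arg k\le\pi/3$ this follows from \eqref{lyap}, \eqref{late} and \eqref{Tk}.

Next let $\arg k=2\pi/3$ and $\kappa\le|k|<2\kappa$. On the disc of radius $\kappa/8$ about $k$ we have $\xi\le-\kappa/4$. So for $t\ge T_\kappa$, \eqref{flux} and \eqref{absorb} give $\Theta_t\ge8\eta|\xi|(u-1)-c|Q|^2$ there. Hence $\kappa^2G_T\le c\,\Theta(T,\cdot)+cY_\kappa$ on this disc. Average over the disc, and use \eqref{harnack} and the subharmonicity of $G_T$. This proves \eqref{G} on the ray $\arg k=2\pi/3$.

Finally, for $\nu=2$ and $\nu=2-\delta$ the function $|k|^\nu G_T=\int_0^T|k^{\nu/2}m|^2dt$ is subharmonic in the sector $\pi/3<\arg k<2\pi/3$. It is at most $T|k|^\nu$, and at most $c$ on the two sides. Since $\nu<3$, the Phragm\'en--Lindel\"of principle bounds it by $c$ in the sector. This proves \eqref{G}.

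The second bound of the lemma follows from \eqref{G} and Cauchy's estimate $|m'(t,k)|^2\le c\kappa^{-4}\iint_B|m|^2$.
\end{proof}

\section{Comparison with the linear problem}

\subsection{The Wiener algebra}
Let $\Omega$ be the open first quadrant, and let $\W$ be the space of functions
$$\Lap g(k)=\int_0^\infty e^{4ik^2s}g(s)\,ds,\qquad k\in\Omega,\quad g\in L^1(0,\infty),$$
with norm $\|\Lap g\|_\W=\|g\|_1$. It is a Banach algebra. Multiplication by $e^{4ik^2t}$, $t\ge0$, shifts $g$ to the right by $t$ and preserves the norm. Divide $\Omega$ into the cells
$$C_{\kappa,l}=\{k\in\Omega:\ \kappa\le|k|<2\kappa,\ \ 2^{-l}\kappa^2\le\im k^2<2^{1-l}\kappa^2\},\qquad l\ge-1.$$
The next lemma is a form of Bernstein's theorem on absolutely convergent Fourier integrals.

\begin{lemma}\label{bernstein}
Let $f$ be analytic in $\Omega$ and tend to zero as $k\to\infty$ along $\arg k=\pi/4$. If the sum below is finite, then $f\in\W$ and
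$$\|f\|_\W\le c\sum_{\kappa,l}\Big(\iint_{C_{\kappa,l}}|f'|^2\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $E_n$ be the integral of $|f'|^2$ over $\{2^n\le\im k^2<2^{n+1}\}$. This set is a union of cells, so $\sum E_n^{1/2}$ is at most the sum above. The Dirichlet integral is unchanged by passing to the variable $\mu=k^2$. By the Paley--Wiener theorem for the Bergman space of the half-plane, $df/d\mu=\int_0^\infty4is\,g(s)e^{4i\mu s}ds$ with $\int s|g|^2ds<\infty$. Plancherel's theorem and the Cauchy--Schwarz inequality give
$$E_n=c\int_0^\infty s|g|^2\big(e^{-2^{n+3}s}-e^{-2^{n+4}s}\big)ds\ge c\Big(\int_{2^{-n}}^{2^{1-n}}|g|\,ds\Big)^2.$$
So $\|g\|_1\le c\sum E_n^{1/2}$. The difference $f-\Lap g$ is constant, and it tends to zero along the ray.
\end{proof}

\begin{proposition}\label{wiener}
For almost every $t$, the functions $m(t,\cdot)$ and $km(t,\cdot)^2$ belong to $\W$. There are $r\in(2,\infty)$ and $p\in(1,2)$, depending only on $\alpha$, such that
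$$\int_0^\infty\|m\|_\W^r\,dt+\int_0^\infty\|km^2\|_\W^p\,dt\le c.$$
\end{proposition}

\begin{proof}
Put $E_{\kappa,l}(t)=\iint_{C_{\kappa,l}}|m'|^2$ and $D_{\kappa,l}(t)=\kappa^{-2}\iint_{C_{\kappa,l}}|m|^2$. The cell has area at most $c2^{-l}\kappa^2$. Its part with $\arg k\le\pi/3$ lies in $S'_\kappa$, and there $\eta/\kappa$ is comparable to $2^{-l}$. Lemmas \ref{real} and \ref{imag} therefore give the following bounds for norms in $t$:
$$\|E_{\kappa,l}\|_\infty\le cY_\kappa2^{-3l/5},\qquad \|E_{\kappa,l}\|_1\le cY_\kappa\kappa^{-2}2^{2l/5},$$
$$\|D_{\kappa,l}\|_\infty\le c2^{-l},\qquad \|D_{\kappa,l}\|_1\le cY_\kappa\kappa^{-2}.$$
Hence, for $1<p<\infty$,
$$\|E_{\kappa,l}\|_p\le cY_\kappa\kappa^{-2/p}2^{-l(3/5-1/p)},\qquad \|D_{\kappa,l}\|_p\le cY_\kappa^{1/p}\kappa^{-2/p}2^{-l(1-1/p)}.$$
By \eqref{xric}, both $m$ and $k^{1/2}m$ tend to zero along $\arg k=\pi/4$. Apply Lemma \ref{bernstein} to them, and then Minkowski's inequality in $L^{2p}(dt)$. For $p>5/3$ the sums over $l$ converge, and
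$$\big\|\,\|m\|_\W\big\|_{2p}\le c_p\sum_\kappa Y_\kappa^{1/2}\kappa^{-1/p},\qquad
\big\|\,\|k^{1/2}m\|_\W\big\|_{2p}\le c_p\sum_\kappa Y_\kappa^{1/(2p)}\kappa^{1/2-1/p}.$$
The first sum is finite for $p>2/\delta$, so any $r>4/\delta$ will do. The second is finite for $\max(5/3,2-\delta)<p<2$. It remains to note that $\|km^2\|_\W\le\|k^{1/2}m\|_\W^2$.\footnote{These $\W$-valued functions of $t$ are measurable by Pettis' theorem, because $\W$ is separable and point evaluations separate its elements.}
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $f$ be piecewise $C^1$ with compact support in $[0,\infty)$, and let $\operatorname{Var}f$ be its total variation on $\mathbb R$. We have $\|f-f(\cdot-s)\|_1\le\min(2\|f\|_1,s\operatorname{Var}f)$. So the two formulas in \eqref{Lambda} give
\begin{equation}\label{Lf}
\Lap(\Lambda f)=2ik\,\Lap f,\qquad \|\Lambda f\|_1\le c\,\|f\|_1^{1/2}(\operatorname{Var}f)^{1/2}.
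\end{equation}
If moreover $|f|\le|Q|$ and $f$ vanishes after time $t$, the second formula gives
\begin{equation}\label{tail}
\int_t^\infty|\Lambda f|\,ds\le\frac1{\sqrt\pi}\int_0^t\frac{|Q(s)|}{\sqrt{t-s}}\,ds\le c\,t^{1/2-\alpha}.
\end{equation}

Let $T\ge2$. By Proposition \ref{wiener} there is $t_0\in[T/2,T]$ with $\|m(t_0)\|_\W\le cT^{-1/r}$. Let $t>t_0$ be a time with $m(t)\in\W$, and let $\mathbf 1$ be the indicator function of $(t_0,t)$. Integrating \eqref{ric} and using \eqref{Lf}, we obtain a form of the global relation of \cite{FIS}:
\begin{equation}\label{global}
e^{4ik^2t}m(t)-i\Lap\big(P\mathbf 1-\Lambda(Q\mathbf 1)\big)=e^{4ik^2t_0}m(t_0)+\int_{t_0}^te^{4ik^2s}R(s)\,ds.
\end{equation}
The integral converges in $\W$, since
$$\|R\|_\W\le2|Q|^2\|m\|_\W+2|Q|\,\|km^2\|_\W+|P|\,\|m\|_\W^2.$$
By H\"older's inequality and Proposition \ref{wiener}, the integral of the first two terms over $(T/2,\infty)$ is at most $c(T^{1-1/r-2\alpha}+T^{1-1/p-\alpha})$. Both exponents are negative.

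Write the left side of \eqref{global} as $\Lap g$. On $(t,\infty)$, $g$ is the sum of the shifted function $\Lap^{-1}m(t)$ and $i\Lambda(Q\mathbf 1)$. On $(t_0,t)$,
$$ig=P-\Lambda Q+\Lambda(Q\mathbf 1_{(0,t_0)}).$$
We take the $L^1$ norm of $g$ on these two intervals and apply \eqref{tail} to the last term in each case. For some $\sigma=\sigma(\alpha)>0$ and $\eps=cT^{-\sigma}$, the result is
\begin{equation}\label{X}
\|m(t)\|_\W+\int_{t_0}^t|P-\Lambda Q|\,ds\le X(t):=\eps+\int_{t_0}^t|P|\,\|m\|_\W^2\,ds
\end{equation}
for almost every $t>t_0$. The function $X$ is finite, continuous and nondecreasing.

Now suppose that one of $P$, $\Lambda Q$ is integrable. Take $T$ so large that its $L^1$ norm on $(T/2,\infty)$ is at most one and $\eps\le1/8$. In either case \eqref{X} gives $\int_{t_0}^t|P|\,ds\le1+X(t)$, and therefore
$$X\le\eps+X^2(1+X).$$
This inequality fails at $X=2\eps$, and $X(t_0)=\eps$. So $X<2\eps$ for all $t\ge t_0$, and
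\begin{equation}\label{final}
\int_T^\infty|P-\Lambda Q|\,dt\le cT^{-\sigma}.
\end{equation}
Both functions are locally integrable, so both are integrable. \qed

\subsection{Proof of Theorem \ref{cont}}
Fix $T$. The mass, energy and momentum identities bound $\|P\|_{L^2(0,T)}$ and $\sup_{t\le T}\|q\|_{H^1}$ in terms of $T$, $\|q_0\|_{H^1}$ and $\|Q\|_{H^1(0,T)}$; see \cite[Theorem 2.1]{AK2} and its proof. So these norms of $P^n$ and $q^n$ are bounded, and our constants $c$ can be chosen independently of $n$. Since $\Lambda Q^n$ converges in $L^1$, \eqref{final} holds for all large $T$, uniformly in $n$. It remains to show that $P^n\to P$ in $L^2(0,T)$ for each $T$.

The difference $v=q^n-q$ solves $iv_t+v_{xx}=f$, where $\|f\|_2\le c_T\|v\|_2$ on $[0,T]$. Its boundary value is $h=Q^n-Q$. The mass and momentum identities for $v$ are
$$\frac d{dt}\|v\|_2^2=2\im\big(\bar h(P^n-P)\big)+2\im(f,v),$$
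$$|P^n-P|^2=-\frac d{dt}\im(v,v_x)-\im(h\bar h_t)-2\re(f,v_x),$$
where $(\cdot,\cdot)$ is the $L^2$ inner product in $x$. The first identity and Gronwall's lemma give $\sup_{t\le T}\|v\|_2\to0$. As $\|v_x\|_2$ is bounded, integrating the second gives $\|P^n-P\|_{L^2(0,T)}\to0$. \qed

\section{Nonintegrable Neumann values and the critical rate}

\subsection{Proof of Theorem \ref{endpoint}(a)}
For $Q=(1+t)^{-1/2}$ the first integral in \eqref{Lambda} equals $2\arctan\sqrt t$. So $|\Lambda Q|=(\pi t)^{-1/2}(1+t)^{-1}$, which is integrable.

Now let $\sqrt t\,Q\to\lambda\ne0$, and suppose that $P\in L^1$. At $k=0$ the diagonal of $V$ is imaginary, so $w\le\exp(2\|P\|_1)$. Hence $Z(t,\kappa)=\mathcal O(\kappa^2t+\kappa\sqrt t)$. The estimate \eqref{Psi} does not use \eqref{decay}, and it shows that the matrices $\Phi(Tt,k/\sqrt T)$ are bounded on compact sets of $(t,k)\in(0,\infty)\times\mathbb C$, uniformly in $T\ge1$.

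These matrices solve the $t$-equation with boundary values $\sqrt T\,Q(Tt)$ and $TP(Tt)$. As $T\to\infty$, the first tends to $\lambda t^{-1/2}$ locally uniformly, and the second tends to zero in $L^1_{\rm loc}(0,\infty)$. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly to a matrix $\Phi_\infty$. It is entire in $k$, has determinant one, and solves the $t$-equation with boundary values $\lambda t^{-1/2}$ and $0$.

Put $m_\infty=\Phi_\infty\cdot m_0(0)$. This function is meromorphic in $k\in\mathbb C$. For $\eta\ge0$ it is the limit of $m(Tt,k/\sqrt T)$, so $|m_\infty|\le1$ there. It solves
\begin{equation}\label{limit}
\partial_tm_\infty=-4ik^2m_\infty-2i|\lambda|^2t^{-1}m_\infty+2kt^{-1/2}(\lambda-\bar\lambda m_\infty^2).
\end{equation}
For $k\in\Omega$ this equation has at most one bounded solution on $(0,\infty)$. Indeed, a nonzero difference $d$ of two such solutions would satisfy $\partial_t\log|d|=8\xi\eta+\mathcal O(t^{-1/2})$, and so would be unbounded.

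For each $\rho>0$, $m_\infty(\rho^2t,k/\rho)$ also solves \eqref{limit}. Hence $m_\infty(t,k)=f(k\sqrt t)$ with $f=m_\infty(1,\cdot)$, first in $\Omega$ and then everywhere by analytic continuation. The function $f$ is meromorphic, is bounded by one in the closed upper half-plane, and satisfies
$$\tfrac12zf'+2i|\lambda|^2f=2z(\lambda-\bar\lambda f^2)-4iz^2f.$$
Since $n/2+2i|\lambda|^2\ne0$ for all $n\ge0$, this equation determines the Taylor coefficients of $f$ at the origin one after another. In particular $f(0)=0$ and $f'(0)\neq0$. The function $-f(-z)$ solves the same equation, so $f$ is odd. Then $|f|\le1$ in the whole plane, and $f$ is constant by Liouville's theorem. This contradicts $f'(0)\ne0$. \qed

\subsection{Proof of Theorem \ref{endpoint}(b)}
Solve the equation on the whole line with an even, nonnegative, nonzero Schwartz initial datum $q_0$. The solution is smooth and even. Its restriction to $x\ge0$ has admissible data and $P\equiv0$. The asymptotic formula of Deift and Zhou \cite[Theorem 1.1]{DZ}, taken at $x=0$, states that
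$$Q(t)=Ct^{-1/2-i\nu}+o(t^{-1/2}),\qquad 2|C|^2=\nu=-\frac1{2\pi}\log(1-|\mathsf r(0)|^2),$$
where $\mathsf r$ is the reflection coefficient of $q_0$. Solving the $x$-equation at $k=0$ gives $|\mathsf r(0)|=\tanh\int_{\mathbb R}q_0\,dx$, so $\nu>0$. Therefore $t^{-1/2}\int_0^tQ\,ds$ has no limit as $t\to\infty$. On the other hand, Abel inversion of \eqref{Lambda} gives
$$t^{-1/2}\int_0^tQ\,ds=-\frac{2e^{i\pi/4}}{\sqrt\pi}\int_0^t\sqrt{1-s/t}\;\Lambda Q(s)\,ds,$$
and the right side would converge if $\Lambda Q$ were integrable. \qed

\subsection{Proof of Corollary \ref{range}}
Let $\alpha+\beta>2$. Then $\alpha>1/2$, because $\beta\le\alpha+1$. A smooth dyadic partition of unity gives $Q=\sum_{j\ge0}Q_j$, where each $Q_j$ has compact support and
$$\|Q_j\|_1=\mathcal O(2^{j(1-\alpha)}),\qquad \operatorname{Var}Q_j=\mathcal O(2^{j(1-\beta)}+2^{-j\alpha})=\mathcal O(2^{j(1-\beta)}).$$
By \eqref{Lf}, $\|\Lambda Q_j\|_1=\mathcal O(2^{j(2-\alpha-\beta)/2})$. So $\Lambda Q\in L^1$, and $P\in L^1$ by Theorem \ref{main}.

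Now let $\alpha+\beta\le2$. If $\alpha\le1/2$, then $\beta\le3/2$, and $Q=(1+t)^{-1/2}$ is a counterexample by Theorem \ref{endpoint}(a). If $\alpha>1/2$, take $q_0=0$, a nonzero $\varphi\in C_c^\infty(1,2)$, and
$$Q(t)=\sum_{j\ge1}2^{-j\alpha}\varphi(2^{-j}t)\,e^{i\nu_j2^{-j}t},\qquad \nu_j=2^{j(2\alpha-1)}.$$
Then $Q=\mathcal O(t^{-\alpha})$ and $Q_t=\mathcal O(t^{\alpha-2})=\mathcal O(t^{-\beta})$. Consider the $L^1$ norm of $\Lambda Q$ on $(2^j,2^{j+1})$. The later terms of the sum do not contribute, and the earlier ones contribute $o(1)$ by \eqref{tail}. By scaling, the $j$th term has norm
$$\nu_j^{-1/2}\,\|\Lambda(\varphi e^{i\nu_jt})\|_{L^1(1,2)}.$$
On $C_c^\infty(0,\infty)$, $\Lambda$ is the Fourier multiplier $-e^{-i\pi/4}(i\zeta)^{1/2}$. So by Plancherel's theorem $\nu^{-1/2}e^{-i\nu t}\Lambda(\varphi e^{i\nu t})\to-\varphi$ in $L^2$ as $\nu\to\infty$, and the norm above tends to $\|\varphi\|_1>0$. Hence $\Lambda Q\notin L^1$, and $P\notin L^1$ by Theorem \ref{main}. \qed

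\section{Conclusion. What remains?}

For the defocusing equation with Dirichlet data $\mathcal O(t^{-\alpha})$, $\alpha>1/2$, the integrability of the Neumann value can be decided by a linear computation on $Q$. It depends neither on the initial datum nor on the size of the data. At the rate $t^{-1/2}$ the nonlinearity changes the answer. Several questions are not treated here.

Is $P-\Lambda Q$ integrable under \eqref{decay} alone, even when neither term is? Our proof uses the integrability of one of them only in the last step, after \eqref{X}.

What is the criterion in the focusing case? There the Weyl function can have poles, and the bound $|m|<1$, on which Sections 4 and 5 rest, is lost.

For $1/2<\alpha\le1$ the Neumann value can be integrable while the Dirichlet value is not. Do the long time asymptotics of \cite{FIS} and \cite{ACK} extend to such data?

\end{document}
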